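\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Global dynamics under decaying perturbations]{Global dynamics and the probability of resonance capture in oscillatory systems with decaying multi-frequency perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.}
A non-isochronous planar oscillator is subjected to a perturbation that decays like $t^{-\alpha}$ and has any number of Diophantine frequencies. It is proved that the amplitude of every solution that stays in the region of oscillations has a limit. For non-integrable dissipation, the solutions that start at a large time $T$ and are permanently captured by a resonance are shown to have measure $(C+o(1))T^{-\alpha/2}$, with an explicit constant $C$. No genericity condition is imposed on the resonances. The dissipation may be weaker than the forcing by a power of $t$. In that case the capturing resonances can be dense, and all of them are taken into account. The argument also applies to systems with a small parameter, where it justifies the leading term of the Goldreich--Peale formula for the non-averaged spin-orbit equation.
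\end{quote}

\section*{Introduction}

An asymptotically autonomous system need not behave like its limiting system. The general theory of limit sets~\cite{Mar,Thi} says little when the limiting system is an oscillator, since a whole annulus is then filled with periodic trajectories. Rapidly decaying Hamiltonian perturbations are treated by non-autonomous KAM theory (see~\cite{ST} and the references there). If the decay is not integrable, the amplitude can drift through a dense set of resonances.

Sultanov~\cite{S23} analysed the neighbourhood of one such resonance for a forcing with one frequency, and found conditions for the existence and stability of phase-locked solutions. He later treated isochronous systems~\cite{S24} and two coupled oscillators~\cite{S26}. These results are local. They do not say what an arbitrary solution does, or how many solutions ever reach a phase-locked state. Multi-frequency problems with small denominators are named in~\cite{S23} as a further open direction. The present paper addresses these questions for one oscillator with any number of forcing frequencies.

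The closest global results concern systems with a small parameter $\mu$. In generic two-frequency systems averaging fails on a set of measure $\OO(\sqrt\mu)$, and formulas for the probability of capture are known from the work of Neishtadt~\cite{N75,N05,N14}; see also~\cite{Dol,NO}. Quasi-periodic non-conservative perturbations were studied qualitatively in~\cite{MM}. In these works the forcing and the drift have the same order, and only finitely many resonances can capture. The regime of much weaker dissipation goes back to Goldreich and Peale~\cite{GP}. Their formula is derived for a single averaged resonance, and has been compared with the full equation numerically~\cite{BDG}. Expressing a capture probability through a flux of area is thus a classical idea (see also~\cite{AKN}). What is new here, to our knowledge, is its proof for the full system on an infinite time interval, with decaying quasi-periodic forcing, infinitely many capturing resonances and no genericity assumptions. We use a normal form of the type constructed by Bambusi and Langella~\cite{BL}, and measure estimates in the spirit of Anosov and Kasuga (see~\cite[Ch.~6]{AKN}).

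Section~\ref{s1} describes the class of systems, and Section~\ref{s2} states the results. Convergence of the amplitude is proved in Section~\ref{s3}. Section~\ref{s4} constructs the normal forms, Section~\ref{s5} studies the motion near one resonance, and Section~\ref{s6} computes the measure of the captured solutions. Section~\ref{s7} contains applications, and the last section lists what remains open.

\section{Problem statement}\label{s1}

Let $\mathcal I$ be an open interval and $\T=\R/2\pi\Z$. On $\mathcal I\times\T$ we study the system
\begin{gather}\label{PS}
\frac{dr}{dt}=F(r,\varphi,S(t),t),\qquad \frac{d\varphi}{dt}=\omega(r)+G(r,\varphi,S(t),t).
\end{gather}
Here $S\in\R^d$, $d\ge1$, all functions are infinitely differentiable, and $F$, $G$ are $2\pi$-periodic in each component of $\theta=(\varphi,S)$. For some integer $q\geq 1$ we assume that
\begin{gather}\label{as}
(F,G)\sim\sum_{j=1}^\infty t^{-\frac jq}(F_j,G_j)(r,\theta),\qquad
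S(t)=st+\sum_{j=1}^{q-1}s_jt^{1-\frac jq}+s_q\log t .
\end{gather}
The expansion holds as $t\to\infty$, locally uniformly in $r$, and may be differentiated in $r$, $\theta$, $t$. The limiting frequency vector is Diophantine:
\begin{gather}\label{dio}
|\kappa\cdot s|\ge c|\kappa|^{-\sigma},\qquad \kappa\in\Z^d\setminus\{0\},
\end{gather}
with $c>0$ and $\sigma\ge d$. For $d=1$ this only means $s\neq0$, which is the setting of~\cite{S23}. We put $\Omega(r)=(\omega(r),s)$.

We separate a Hamiltonian part of the perturbation by writing
\begin{gather}\label{split}
F=-\mu\,\partial_\varphi H+\nu f,\quad G=\mu\,\partial_rH+\nu g,\quad S'=s+\OO(\mu),\qquad \mu=t^{-\alpha},\quad \nu=t^{-\beta}.
\end{gather}
Here $0<\alpha\le\beta$ are multiples of $1/q$, and $(H,f,g)\sim\sum_{j\ge0}t^{-j/q}(H_j,f_j,g_j)(r,\theta)$ in the same sense as above. If $\alpha=\beta$, we take $H\equiv0$. Such a representation always exists, with $\alpha=\beta=1/q$. The case $\alpha<\beta$ describes a conservative forcing that dominates the dissipation. Conditions \eqref{as}--\eqref{split} are assumed throughout.

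Let $\langle\cdot\rangle$ be the mean over $\theta$. The averaged equation for solutions starting at time $T$ is
\begin{gather}\label{av}
\frac{dr}{d\tau}=\Lambda(r),\qquad \Lambda=\langle f_0\rangle,\qquad \tau=\int_T^t\nu\,dt .
\end{gather}
We call $\tau$ the slow time. A typical example is the forced oscillator with friction
\begin{gather}\label{osc}
\ddot x+V'(x)=t^{-\alpha}Z(x,S(t))-t^{-\beta}\Gamma(S(t))\dot x,\qquad \Gamma_0:=\langle\Gamma\rangle>0,
\end{gather}
written in action-angle variables. Equation \eqref{av} predicts that its oscillations die out, whereas~\cite{S23} exhibits stable solutions with a non-zero limiting amplitude. We ask which of these behaviours occur, and how often.

\section{Main results}\label{s2}

A value $a\in\mathcal I$ is a \emph{resonance} if $l\cdot\Omega(a)=0$ for some $l=(l_0,l')\in\Z^{1+d}\setminus\{0\}$. By \eqref{dio}, all such $l$ are multiples of one primitive vector $k_a=(\varkappa,-\kappa)$ with $\varkappa\ge1$. Let $\langle u\rangle_a$ be the part of the Fourier series of $u$ with harmonics in $\Z k_a$. It depends on $\theta$ only through $\psi=\varphi-\kappa\cdot S/\varkappa$. Define
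\begin{gather*}
P_a(\psi)=\begin{cases}\langle f_0\rangle_a(a,\psi),&\alpha=\beta,\\ -\partial_\psi\langle H_0\rangle_a(a,\psi),&\alpha<\beta.\end{cases}
\end{gather*}
By smoothness, for $a$ in a compact set and every $N$,
\begin{gather}\label{oscP}
\max P_a-\min P_a\le C_N|k_a|^{-N}.
\end{gather}

\begin{Th}\label{T1}
Suppose that $\omega$ is not constant on any interval. Then, for every solution of \eqref{PS} defined for all large $t$, the limit $r_\infty=\lim_{t\to\infty} r(t)$ exists; it may be an endpoint of $\mathcal I$. Moreover:
\begin{itemize}
\item[(i)] If $\alpha=\beta\le1$ and $r_\infty\in\mathcal I$, then either $\Lambda(r_\infty)=0$, or $r_\infty$ is a resonance $a$ at which $P_a$ has a zero.
\item[(ii)] If $\beta>1$, then the initial data for which $r_\infty$ belongs to a given null subset of $\mathcal I$ have measure zero. In particular, resonant limits have probability zero.
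\end{itemize}
\end{Th}

Convergence can fail if $\omega$ is constant or $s$ is Liouvillean; see Section~\ref{s3}. If $\omega'\ne0$, then by \eqref{oscP} a compact interval without zeros of $\Lambda$ contains only finitely many of the resonances in (i).

From now on $\beta\le1$ and $\omega'\neq 0$. Near a resonance $a$ we use the variables $\rho=\mu^{-1/2}(r-a)$ and $\psi$. The corresponding limiting system on the cylinder $\R\times\T$ is
\begin{gather}\label{lim}
\frac{d\rho}{d\varsigma}=P_a(\psi),\qquad \frac{d\psi}{d\varsigma}=\eta\rho,\qquad \eta=\omega'(a),\qquad d\varsigma=\sqrt\mu\,dt .
\end{gather}
A \emph{disc} is the open bounded domain enclosed by a contractible periodic trajectory of \eqref{lim}. A \emph{well} of $a$ is a connected component of the union of all discs. Two discs are nested or disjoint, so every compact subset of a well lies in a disc. A disc contains an equilibrium and has length at most $2\pi$ in $\psi$. Hence \eqref{oscP} and conservation of energy show that the wells of $a$ have total area $\OO(|k_a|^{-N})$ for every $N$. Area is denoted by $|\cdot|$.

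Put $\vartheta=0$ if $\beta<1$ and $\vartheta=\alpha/2$ if $\beta=1$. For a disc or a well $U$, define
\begin{gather*}
\Theta(U)=-\iint_U D_a(\psi)\,d\rho\,d\psi,\qquad D_a(\psi)=\langle\partial_rf_0+\partial_\varphi g_0\rangle_a(a,\psi)+\vartheta .
\end{gather*}

Take $r_1<r_2<r_3$ in $\mathcal I$ such that
\begin{gather}\label{A}
\beta\le1,\qquad \omega'\ne0\ \text{ and }\ \Lambda>0\ \text{ on }[r_1,r_3],\qquad r_3\text{ is not a resonance}.
\end{gather}
The case $\Lambda<0$ reduces to this one by $r\mapsto-r$. Let $\mathfrak W$ be the set of all wells of all resonances in $[r_1,r_3]$. At time $t$, a well $W$ occupies a region $W(t)$ in the variables $(r,\varphi)$. We consider initial data at $t=T$ in
\begin{gather*}
B_T=([r_1,r_2]\times\T)\setminus\bigcup_{W\in\mathfrak W}W(T),\qquad |B_T|=2\pi(r_2-r_1)+\OO(T^{-\alpha/2}).
\end{gather*}
Let $N_T\subset B_T$ consist of the data whose solutions never reach $r=r_3$. Let $B_T(W)\subset B_T$ consist of the data \emph{captured} by $W$: the point $(\rho(t),\psi(t))$ stays in a compact subset of $W$ for all large $t$. For a well $W$ of $a$, put
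\begin{gather}\label{PW}
\mathcal P(W)=\max\{\Theta(W),0\}\,p(a),\qquad
p(a)=\frac1{\Lambda(a)}\int_{r_1}^{\min\{a,r_2\}}\exp\Big(-\vartheta\int_r^a\frac{dx}{\Lambda(x)}\Big)dr .
\end{gather}
The following theorem is the central result.

\begin{Th}\label{T2}
Let \eqref{A} hold. Then
\begin{gather}\label{up}
\limsup_{T\to\infty}T^{\frac\alpha2}|N_T|\le\sum_{W\in\mathfrak W}\mathcal P(W)<\infty .
\end{gather}
If, in addition,
\begin{gather}\label{D}
\Theta(W)\ge0\quad\text{for all }W\in\mathfrak W,
\end{gather}
then
\begin{gather}\label{eq}
\lim_{T\to\infty}T^{\frac\alpha2}|B_T(W)|=\mathcal P(W)\quad\text{for all }W\in\mathfrak W,\qquad
\lim_{T\to\infty}T^{\frac\alpha2}|N_T|=\sum_{W\in\mathfrak W}\mathcal P(W).
\end{gather}
\end{Th}

Condition \eqref{D} expresses dissipativity. It holds, for instance, if $\partial_rf_0+\partial_\varphi g_0\le-\vartheta$. Under this condition, all solutions outside a set of measure $o(T^{-\alpha/2})$ either cross the interval or are captured by a well. If $\alpha<\beta$, every resonance with $P_a\not\equiv0$ has a well, so the series in \eqref{eq} runs in general over a dense set of amplitudes.

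The next theorem identifies most of the captured solutions with phase-locked regimes of the kind found in~\cite{S23}.

\begin{Th}\label{T3}
Let \eqref{A} and \eqref{D} hold, and let $W\in\mathfrak W$ be a well of $a$. Suppose that $D_a<0$ and that $P_a$ has finitely many zeros on $\T$. Then, for all data in $B_T(W)$ outside a set of measure $o(T^{-\alpha/2})$,
\begin{gather*}
r(t)=a+o(t^{-\frac\alpha2}),\qquad \varphi(t)=\frac{\kappa\cdot S(t)}{\varkappa}+\psi_0+o(1),\qquad t\to\infty,
\end{gather*}
where $(0,\psi_0)$ is one of the centres of \eqref{lim} in $W$.
\end{Th}

When the drift leads to an attracting level $b$, we obtain the whole distribution of $r_\infty$. We use the condition
\begin{gather}\label{db}
|b-a|\ge c|k_a|^{-d-2}\quad\text{for some $c>0$ and all resonances }a .
\end{gather}
By the Borel--Cantelli lemma it holds for almost every $b$.

\begin{Th}\label{T4}
Let $\beta\le1$, $r_1<r_2<b$, $\omega'\ne0$ on $[r_1,b]\subset\mathcal I$, $\Lambda>0$ on $[r_1,b)$, $\Lambda(b)=0$ and $\Lambda'(b)<0$. Define $\mathfrak W$ and $B_T$ with $b$ in place of $r_3$, and assume \eqref{D} and \eqref{db}. For initial data uniformly distributed in $B_T$, the law of $r_\infty$ is
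\begin{gather*}
\delta_b+\frac{T^{-\alpha/2}}{2\pi(r_2-r_1)}\sum_{W\in\mathfrak W}\mathcal P(W)\big(\delta_{a(W)}-\delta_b\big)+o(T^{-\alpha/2})
\end{gather*}
in total variation. Here $a(W)$ is the resonance of $W$, and $\delta_x$ is the unit mass at $x$.
\end{Th}

Finally, the decay may be replaced by a small parameter.

\begin{Th}\label{T5}
In \eqref{split}, let $\mu>0$ be constant, $\nu=\mu^n$ with a fixed real $n\ge1$, and $S=st$. Let $H,f,g$ be independent of $t$. Then Theorem~\ref{T2} holds for data at $t=0$, with $\vartheta=0$, with $T^{\alpha/2}$ replaced by $\mu^{-1/2}$, and with limits taken as $\mu\to0$. The cases $n=1$ and $n>1$ correspond to $\alpha=\beta$ and $\alpha<\beta$.
\end{Th}

\section{Convergence of the amplitude}\label{s3}

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{dio}, the vector $(y,s)$ is Diophantine for almost every $y$. Hence the values $b$ with Diophantine $\Omega(b)$ are dense in $\mathcal I$. Fix one of them. The equation $\Omega(b)\cdot\partial_\theta v=u-\langle u\rangle$ has a smooth periodic solution for every smooth periodic $u$.

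Put $\mathbf G=(G,S'-s)$. On a graph $r=b+w(\theta,t)$, the derivative of $r-b-w$ along solutions equals
\begin{gather*}
\mathcal D[w]=F(b+w,\theta,t)-\partial_tw-\big(\Omega(b+w)+\mathbf G(b+w,\theta,t)\big)\cdot\partial_\theta w .
\end{gather*}
We shall find $w=\OO(t^{-1/q})$ for which $\mathcal D[w]$ has one strict sign for all $\theta$ and all large $t$. A solution then meets the graph at most once at large times. So $b$ cannot lie strictly between $\liminf r$ and $\limsup r$, and convergence follows from density.

Let $w=\sum_{j=1}^{2q+2}t^{-j/q}w_j(\theta)$. The coefficient of $t^{-j/q}$ in $\mathcal D[w]$ is $-\Omega(b)\cdot\partial_\theta w_j$ plus an expression in $w_1,\dots,w_{j-1}$. We can therefore choose the $w_j$ successively so that
\begin{gather*}
\mathcal D[w]=\sum_{j=1}^{2q+2}c_jt^{-\frac jq}+\OO\big(t^{-\frac{2q+3}q}\big)
\end{gather*}
with constants $c_j$. If some $c_j\ne0$, we are done.

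Suppose that all $c_j$ vanish. The linearisation of $\mathcal D$ at $w$ is $v\mapsto Av-B\cdot\partial_\theta v-\partial_tv$, where $A$ and $B-\Omega(b)$ have expansions in positive powers of $t^{-1/q}$. The same procedure gives $v=1+\sum_{j=1}^qt^{-j/q}v_j(\theta)$ and constants $e_j$ such that $Av-B\cdot\partial_\theta v=\sum_{j=1}^qe_jt^{-j/q}+\OO(t^{-1-1/q})$. Let $k\in\{q+1,q+2\}$. The terms quadratic in $t^{-k/q}v$ are $\OO(t^{-2k/q})$, so
\begin{gather*}
\mathcal D[w+t^{-\frac kq}v]=t^{-\frac kq}\Big(\sum_{j=1}^qe_jt^{-\frac jq}+\frac kq\,t^{-1}+\OO\big(t^{-1-\frac1q}\big)\Big).
\end{gather*}
For at least one of the two values of $k$ we have $e_q+k/q\ne0$. The right-hand side then has a strict sign for large $t$.

(i) Let $r(t)\to a\in\mathcal I$. For fixed $\ell>0$,
\begin{gather*}
r(t+\ell)-r(t)=\nu(t)\Big(\int_0^\ell f_0(a,\theta(t)+\Omega(a)u)\,du+o(1)\Big).
\end{gather*}
As $\ell\to\infty$, the integral divided by $\ell$ converges uniformly in $\theta(t)$. Its limit is $P_a(\psi)$ if $a$ is a resonance, and $\Lambda(a)$ otherwise. If the limit has no zero, then for large $\ell$ and $t$ the increments have one sign and modulus at least $c\nu(t)$. This is impossible, because $\sum_j\nu(t+j\ell)=\infty$.

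(ii) It suffices to consider solutions that stay in a fixed compact subinterval. Along them, the Jacobian $\exp\int\nu(\partial_rf+\partial_\varphi g)\,dt$ of the flow is bounded below for all time. Let $O$ be an open set containing the null set. The data for which $r(t)\in O$ for all $t\ge j$ have measure at most $C|O|$. These sets increase with $j$, and $|O|$ can be taken arbitrarily small.
\end{proof}

Two examples show that the hypotheses are needed. If $\omega\equiv1$, $S=t$, $F=-t^{-1/2}\sin(\varphi-S)$ and $G=t^{-1/2}r$, the system is a pendulum in the time $2\sqrt t$, and $r$ oscillates for ever. Next, let $S=st$, and suppose that $\epsilon_j=|\kappa_j\cdot s|\in(0,|\kappa_j|^{-j})$ tends to zero sufficiently fast. The function $F=t^{-1/2}\sum_j(-1)^j\epsilon_j^{1/2}\cos(\kappa_j\cdot S)$ is smooth. It gives $r=\mathrm{const}+\sum_j(-1)^j\int_0^{\epsilon_jt}u^{-1/2}\cos u\,du$, which is bounded and has no limit.

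\section{Change of variables}\label{s4}

Replacing $\varphi$ by $-\varphi$ if necessary, we assume $\omega'>0$. We modify the system outside a neighbourhood of $[r_1,r_3]$ (of $[r_1,b]$ for Theorem~\ref{T4}) so that $\mathcal I=\R$, $\omega'$ is positive and constant for large $|r|$, and $H,f,g$ have compact support in $r$. By Lemma~\ref{L2} below, this does not change the sets in the theorems for large $T$.

The symbol $o(1)$ refers to $T\to\infty$, uniformly in $t\ge T$. Put $\eps=T^{-\alpha/2}$. For bounded $\tau$ we have $t\le CT$ and $\sqrt\mu=\eps(e^{-\vartheta\tau}+o(1))$. The Jacobian of the flow from $T$ to $t$ is
\begin{gather*}
\mathcal J=\exp\int_0^\tau(\partial_rf+\partial_\varphi g)\,d\tau,\qquad e^{-C_0\tau}\le\mathcal J\le e^{C_0\tau}.
\end{gather*}
Let $\mathcal B(t)$ be a family of sets, and let $m(z)$ be the slow time spent in them during $[\tau',\tau'']$ by the solution with initial data $z$. Fubini's theorem and Chebyshev's inequality give
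\begin{gather}\label{cheb}
|\{z:m(z)\ge m_0\}|\le m_0^{-1}e^{C_0\tau''}(\tau''-\tau')\sup_t|\mathcal B(t)| .
\end{gather}

\subsection{Normal form for all resonances}
Fix an integer $M\ge d+2$; its size matters only for Theorem~\ref{T4}. Put
\begin{gather*}
\lambda=\mu^{\frac1{12qM}},\qquad L=\lambda^{-\frac1{2\sigma+3}} .
\end{gather*}
The \emph{zone} of a resonance $a$ is $\{|r-a|\le2\lambda\}$. For distinct resonances with $|k_a|,|k_{a'}|\le CL$, condition \eqref{dio} gives
\begin{gather*}
|\omega(a)-\omega(a')|=\frac{|(\varkappa'\kappa-\varkappa\kappa')\cdot s|}{\varkappa\varkappa'}\ge cL^{-2\sigma-2}=cL\lambda .
\end{gather*}
So their zones are disjoint for large $t$.

We write $Y(r,\theta,t)\in\mathcal S^m$ if $\partial_r^i\partial_\theta^j(t\partial_t)^kY=\OO(\mu^m\lambda^{-i})$ for all $i,j,k$. Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. If $l_0\ne0$, let $a_l$ be the root of $l\cdot\Omega$ and put $\chi_l=\chi(2(r-a_l)/\lambda)$. If $l_0=0$, put $\chi_l=0$. For $Y=\sum Y_le^{il\cdot\theta}$ define
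\begin{gather*}
\Pi Y=\langle Y\rangle+\sum_{l\ne0}\chi(2|l|/L)\,\chi_l\,Y_le^{il\cdot\theta}.
\end{gather*}

\begin{Lem}\label{L1}
For large $t$ there is an area-preserving change of $(r,\varphi)$, which is $\OO(\mu^{3/4})$-close to the identity in $C^1$ and reduces \eqref{PS} to
\begin{gather}\label{NF}
\frac{dr}{dt}=-\partial_\varphi Z+\nu f+\OO(\nu\mu^{\frac34}),\qquad
\frac{d\varphi}{dt}=\omega(r)+\partial_rZ+\nu g+\OO(\nu\mu^{\frac34}),
\end{gather}
where $Z=\Pi(\mu H+\tilde H)$ with $\tilde H\in\mathcal S^{3/2}$.
\end{Lem}

\begin{proof}
Let $h'=\omega$. Suppose that the Hamiltonian part of the system is $h+Z+Y$, with $Z\in\mathcal S^1$ and $Y\in\mathcal S^m$, $m\ge1$. Initially $Z=0$ and $Y=\mu H$. Set
\begin{gather*}
X=\sum_{l\ne0}\chi(2|l|/L)\frac{1-\chi_l}{i\,l\cdot\Omega(r)}Y_le^{il\cdot\theta}.
\end{gather*}
On the support of each term the denominator has modulus at least $c\lambda$. Hence $X\in\mathcal S^{m-1/12}$. Since $L$ is a negative power of $\mu$ and $Y$ is smooth in $\theta$, the Fourier tail $Y-\Pi Y-\Omega\cdot\partial_\theta X$ belongs to every $\mathcal S^N$.

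Let $\Phi^u$ be the flow of $(-\partial_\varphi X,\partial_rX)$ at fixed $S$ and $t$. In the variables $(r/\lambda,\varphi)$ this field is $\OO(\mu^{m-1/6})$ with all derivatives, including those in $S$ and $\log t$. So, for $0\le u\le1$, composition with $\Phi^u$ preserves the classes $\mathcal S^N$ and changes an element of $\mathcal S^1$ by an element of $\mathcal S^{m+5/6}$. Also $\Phi^1-\mathrm{id}=\OO(\mu^{3/4})$ in $C^1$. The substitution $\Phi^1$ leads to the Hamiltonian
\begin{gather*}
h+(Z+Y)\circ\Phi^1-\int_0^1\big(\Omega\cdot\partial_\theta X+(S'-s)\cdot\partial_SX+\partial_tX\big)\circ\Phi^u\,du .
\end{gather*}
As $S'-s$ and $t^{-1}$ belong to $\mathcal S^1$, this equals $h+Z+\Pi Y$ modulo $\mathcal S^{m+5/6}$. After finitely many steps, the vector field of the remainder is $\OO(\nu\mu^{3/4})$. Each step changes the field $\nu(f,g)$ by $\OO(\nu\mu^{3/4})$.
\end{proof}

From now on $(r,\varphi)$ denotes the new variables. They differ from the old ones by $o(\sqrt\mu)$, and $\mathcal J$ is unchanged. By \eqref{NF},
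\begin{gather}\label{rough}
dr/dt=\OO(\mu),\qquad d\theta/dt=\Omega(r)+\OO(\mu/\lambda).
\end{gather}
We have $Z=Z^0(r,t)+\sum_{|k_a|\le L}Z^a(r,\psi,t)$, where $Z^0=\langle Z\rangle$. Each $Z^a$ vanishes for $|r-a|\ge\lambda$ and is $\OO(|k_a|^{-N})$ in every seminorm of $\mathcal S^1$. In the zone of $a$, the Hamiltonian part of \eqref{NF} in the variables $(r,\psi)$ is
\begin{gather}\label{K}
K=K^0(r,t)+Z^a(r,\psi,t),\qquad K^0=h(r)-r\,\frac{\kappa\cdot S'(t)}{\varkappa}+Z^0(r,t).
\end{gather}

\begin{Lem}\label{L2}
If $b$ satisfies \eqref{db} and $\Lambda(b)\neq0$, there is a graph $r=b+\OO(\nu)$ that solutions cross, for large $t$, only in the direction given by the sign of $\Lambda(b)$.
\end{Lem}

\begin{proof}
Since $\lambda=o(L^{-d-2})$, we have $Z=Z^0$ for $|r-b|\le\lambda$. The vector $\Omega(b)$ is Diophantine, so we can solve $\Omega(b)\cdot\partial_\theta u=f_0(b,\theta)-\Lambda(b)$. On the graph $r=b+\nu u(\theta)$, the derivative of $r-b-\nu u$ is $\nu(\Lambda(b)+o(1))$.
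\end{proof}

\subsection{The neighbourhood of a fixed resonance}
Write $\nabla^\perp E=(-\partial_\psi E,\partial_\rho E)$. Let $E_a=\eta\rho^2/2-\int P_a\,d\psi$ be the energy of \eqref{lim} on the covering plane, with a suitable additive constant.

\begin{Lem}\label{L3}
Fix a resonance $a$ and a strip $|\rho|\le R$. There are coordinates $\zeta=(\hat\rho,\hat\psi)$, which tend to $(\rho,\psi)$ in $C^1$ as $t\to\infty$, in which
\begin{gather}\label{model}
\frac{d\zeta}{dt}=\sqrt\mu\,\nabla^\perp E(\zeta,t)+\nu\big(\Xi(\zeta)+o(1)\big),\qquad \operatorname{div}\Xi=D_a .
\end{gather}
Here $E\to E_a$ and $t\partial_tE\to0$, locally uniformly with all derivatives in $\zeta$.
\end{Lem}

\begin{proof}
For $l\notin\Z k_a$ we have $|l\cdot\Omega(a)|=|(l_0\kappa+\varkappa l')\cdot s|/\varkappa\ge c|l|^{-\sigma}$. Thus $\partial=\Omega(a)\cdot\partial_\theta$ is invertible on smooth functions with no harmonics in $\Z k_a$. Put $u^\sharp=u-\langle u\rangle_a$ and solve, at $r=a$ and with $t$ as a parameter,
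\begin{gather*}
\partial u_0=f^\sharp,\qquad \partial u_1=\partial_rf^\sharp-\eta\,\partial_\varphi u_0,\qquad \partial u_2=g^\sharp+\eta u_0 .
\end{gather*}
Let $x=r-a$, $\hat x=x-\nu(u_0+xu_1)$ and $\hat\psi=\psi-\nu u_2$. In the strip, $\partial_r^2K=\eta+o(1)$, while $\partial_r\partial_\psi K$ and $\partial_\psi^2K$ are $\OO(\mu/\lambda)$. Together with \eqref{rough}, this gives
\begin{gather*}
\frac{d\hat x}{dt}=-\partial_\psi K+\nu\big(\langle f\rangle_a+\hat x\,\partial_r\langle f\rangle_a\big)+o(\nu\sqrt\mu),\qquad
\frac{d\hat\psi}{dt}=\partial_rK+\nu\langle g\rangle_a+o(\nu).
\end{gather*}
Here $K$ is evaluated at $(a+\hat x,\hat\psi)$ and the averages at $(a,\hat\psi)$. The term $\eta u_0$ compensates for replacing $x$ by $\hat x$ in $\partial_rK$.

Put $\hat\rho=\hat x/\sqrt\mu$. The scaling contributes $\alpha\hat\rho/(2t)=\nu(\vartheta+o(1))\hat\rho$. We obtain \eqref{model} with $\Xi=\big((\partial_r\langle f_0\rangle_a+\vartheta)\hat\rho,\ \langle g_0\rangle_a\big)$ and
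\begin{gather}\label{E}
E=\frac{K(a+\sqrt\mu\hat\rho,\hat\psi,t)-K^0(a,t)}{\mu}-\frac\nu\mu\int_0^{\hat\psi}\langle f\rangle_a(a,y,t)\,dy .
\end{gather}
The contribution of $K^0$ to $E$ is $\eta\hat\rho^2/2+\OO(\sqrt\mu/\lambda)$. That of $Z^a$ is $(\langle H_0\rangle_a-\langle H_0\rangle)(a,\hat\psi)+\OO(\sqrt\mu+t^{-1/q})$. These estimates are preserved by $\partial_\zeta$ and $t\partial_t$. Since $\nu/\mu$ equals $1$ for $\alpha=\beta$ and tends to zero otherwise, the assertions on $E$ follow.
\end{proof}

\section{Analysis of the model system}\label{s5}

In this section the resonance $a$ is fixed. Only regular trajectories of \eqref{lim} are studied. Equilibria and separatrices will be covered by sets of small area, which is why no genericity is needed.

\begin{Lem}\label{L4}
Let $Q$ be a compact annulus filled with contractible periodic trajectories of \eqref{lim}. Let $U(\zeta)$ be the disc enclosed by the trajectory through $\zeta$. For large $t$ there is a function $A(\zeta,t)$ near $Q$ such that $A\to|U(\zeta)|$ in $C^1$ and, along solutions,
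\begin{gather*}
\frac{dA}{d\tau}=-\Theta(U(\zeta))+o(1).
\end{gather*}
\end{Lem}

\begin{proof}
Let $A_0(\zeta,t)$ be the area enclosed by the level curve of $E(\cdot,t)$ through $\zeta$. It is a first integral of $\nabla^\perp E$ and tends to $|U(\zeta)|$ with its derivatives. Also $\partial_tA_0=o(1/t)=o(\nu)$. Hence $dA_0/d\tau=\Xi\cdot\nabla|U|+o(1)$.

Let $\xi\in\R/\Z$ be the angle variable of \eqref{lim}, so that the area element is $d|U|\,d\xi$. The mean of $\Xi\cdot\nabla|U|$ over $\xi$ is the flux of $\Xi$ through $\partial U$, which equals $-\Theta(U)$. So there is a smooth $y(\zeta)$ with $\nabla^\perp E_a\cdot\nabla y=\Xi\cdot\nabla|U|+\Theta(U)$. Take $A=A_0-\nu\mu^{-1/2}y$.
\end{proof}

For a disc $U$, let $U^t$ be the closed domain in the $(r,\varphi)$-cylinder enclosed by the curve $A=|U|$. In the variables $(\rho,\psi)$ it tends to $\overline U$. Lemma~\ref{L4} has three consequences for large $T$.

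(a) Solutions cross $\partial U^t$ only inwards if $\Theta(U)>0$, and only outwards if $\Theta(U)<0$. This holds for all $t\ge T$.

(b) Let $z(\xi,\tau)$ be the initial data of the solution that, at slow time $\tau$, is at the point of $\partial U^t$ with angle $\xi$. For bounded $\tau$,
\begin{gather}\label{flux}
\Big|\det\frac{\partial z}{\partial(\xi,\tau)}\Big|=\eps\,e^{-\vartheta\tau}\mathcal J^{-1}\big(|\Theta(U)|+o(1)\big).
\end{gather}
Indeed, at fixed $\tau$ the map $z\mapsto(A,\xi)$ has Jacobian $\mathcal J\mu^{-1/2}(1+o(1))$ in modulus. Differentiating the relations $A(z,\tau)=|U|$ and $\xi(z,\tau)=\xi$ shows that the left-hand side of \eqref{flux} is $|dA/d\tau|$ divided by this Jacobian.

(c) If $\Theta(U(\zeta))\ge c_0>0$ on $Q$, each solution spends a total slow time of at most $4|Q|/c_0$ in $Q$. To see this, take a non-decreasing function $\phi$ of total variation at most $2|Q|$. Choose it so that $\phi'=1$ near the range of $|U|$ on $Q$, and $\phi'$ is supported in a slightly larger interval. Then $\phi(A)$ extends by constants to the whole cylinder. It is non-increasing along solutions, and in $Q$ it decreases at rate at least $c_0/2$.

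\begin{Lem}\label{L5}
Let $\Lambda(a)>0$ and $R,\gamma>0$. There is a compact set $Q$ such that $Q$ and the wells of $a$ cover the strip $|\rho|\le R$ up to area $\gamma$, and every solution spends a total slow time $\OO(\eps)$ in $\{\zeta\in Q\}$, uniformly in the initial data.
\end{Lem}

\begin{proof}
The critical values of $E_a$ form a null set, by Sard's theorem, and $\partial_\rho E_a\ne0$ for $\rho\ne0$. So almost every point lies on a regular level.

Let $\alpha<\beta$. Then $E_a$ is periodic, and almost every point outside the wells lies on a non-contractible periodic trajectory. We can take for $Q$ two compact annuli of such trajectories, one for each sign of $\rho$. Let $E^\flat$ be the first term in \eqref{E}, which is periodic. Equation \eqref{model} becomes
\begin{gather*}
\frac{d\zeta}{dt}=\sqrt\mu\,\nabla^\perp E^\flat+\frac\nu{\sqrt\mu}\big((\langle f_0\rangle_a,0)+o(1)\big).
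\end{gather*}
The flux of $(\langle f_0\rangle_a,0)$ through each trajectory in $Q$ is $2\pi\Lambda(a)$. Repeat the proof of Lemma~\ref{L4} with the signed area $\int_0^{2\pi}\rho\,d\psi$ under a level curve of $E^\flat$, and with the correction $(\nu/\mu)y=o(1)$. This gives $dA/d\tau=\mu^{-1/2}(2\pi\Lambda(a)+o(1))\ge c/\eps$. The argument in (c) proves the claim.

Let $\alpha=\beta$. Then $P_a$ has mean $\Lambda(a)>0$, and $\rho\to+\infty$ along every non-closed trajectory on a regular level. Let $y(\psi)$ be a periodic primitive of $P_a-\Lambda(a)$, and take $R'$ much larger than $R$. On the curve $\rho=R'+y(\psi)/(\eta R')$, the derivative of $\rho-y/(\eta R')$ along \eqref{lim} is $\Lambda(a)+\OO(R'^{-2})>0$. So, for large $t$, solutions of \eqref{model} cross this curve only upwards.

The points of the strip whose trajectories under \eqref{lim} get above the curve form a relatively open set, of full measure outside the wells. Let $Q$ be a sufficiently large compact subset of it. By compactness and continuous dependence, a solution of \eqref{model} that visits $Q$ is above the curve after a bounded time $\varsigma$, and it never returns. A bounded time $\varsigma$ is a slow time $\OO(\eps)$.
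\end{proof}

\section{Analysis of the full system}\label{s6}

The captured set has measure of order $\eps$. To compute it from \eqref{flux}, we must justify averaging outside the wells with an exceptional set that is an arbitrarily small multiple of $\eps$.

\subsection{Averaging outside the wells}
For a large constant $R$ put $w_a=R\sqrt\mu\,|k_a|^{-M}$. The set $\{|r-a|\le3w_a\}$ is the \emph{core} of the resonance $a$.

\begin{Lem}\label{L6}
For any $\tau_1,\delta>0$ there are $R$ and $C_1$ such that, for large $T$, every solution satisfies
\begin{gather}\label{avest}
\Big|\,r\big|_{\tau'}^{\tau''}-\int_{\tau'}^{\tau''}\Lambda(r)\,d\tau\Big|+
\Big|\log\mathcal J\big|_{\tau'}^{\tau''}-\int_{\tau'}^{\tau''}\Lambda'(r)\,d\tau\Big|\le\delta+C_1m
\end{gather}
for $0\le\tau'\le\tau''\le\tau_1$. Here $m$ is the slow time spent in the union of all cores during $[\tau',\tau'']$.
\end{Lem}

\begin{proof}
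We first replace $r$ by a quantity that the Hamiltonian part does not move. Consider the resonances with $|k_a|\le L|_{\tau=\tau_1}$. Their zones are disjoint for $0\le\tau\le\tau_1$. Uniformly in these $a$, we have $c\mu^{7/12}\le w_a=o(\lambda)$, and so $\mu/(\lambda w_a)=\OO(\mu^{1/3})$. In the zone of $a$, formula \eqref{K} gives
\begin{gather*}
\partial_rK^0=\omega(r)-\omega(a)+\OO(\mu/\lambda),\qquad \partial_r^2K^0=\OO(1),\qquad t\partial_t\partial_rK^0=\OO(\mu/\lambda),\\
|Z^a|\le C\epsilon_aw_a^2,\qquad \epsilon_a:=R^{-2}|k_a|^{-2M}.
\end{gather*}
Thus $\partial_rK^0$ is comparable to $r-a$ for $|r-a|\ge w_a/4$. For large $R$ and $|r-a|\ge w_a/2$, the equation
\begin{gather*}
K^0(Y,t)=K^0(r,t)+Z^a(r,\psi,t)
\end{gather*}
therefore has a unique solution $Y$ with $|Y-r|\le w_a/4$. In fact $|Y-r|\le C\epsilon_aw_a$. Implicit differentiation gives
\begin{gather*}
\partial_rY=1+\OO(\epsilon_a+\mu^{1/3}),\qquad |\partial_\psi Y|+|t\partial_tY|=\OO(\mu^{1/3}).
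\end{gather*}
At fixed $t$, $Y$ is a first integral of $K$, and $Y=r$ for $|r-a|\ge\lambda$.

Put $I=Y-(Y-a)\chi((Y-a)/w_a)$ where $Y$ is defined, $I=a$ for $|r-a|\le w_a/2$, and $I=r$ outside the zones. Then $I$ is smooth and $I=r+\OO(R\sqrt\mu)$. Since $t^{-1}\le\nu$ and $\mu^{1/3}+t^{-1/q}=\OO(\lambda^2)$,
\begin{gather}\label{I}
\frac{dI}{d\tau}=f_0(r,\theta)+\OO(\lambda^2)+
\begin{cases}0&\text{outside the zones},\\ \OO(\epsilon_a)&\text{in the zone of $a$, outside its core},\\ \OO(1)&\text{in the core of }a.\end{cases}
\end{gather}
The constants do not depend on $R$, once $T$ is large.

We also have $d\log\mathcal J/d\tau=\partial_rf_0+\partial_\varphi g_0+o(1)$, and $\langle\partial_rf_0+\partial_\varphi g_0\rangle=\Lambda'$. It remains to estimate the integrals of $f_0-\Lambda$ and $\partial_rf_0+\partial_\varphi g_0-\Lambda'$. Approximate both, to within $\delta/(4\tau_1)$, by finite sums of terms $u_l(r)e^{il\cdot\theta}$ with $l\ne0$. For each term put
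\begin{gather*}
v=\frac{1-\chi((r-a_l)/w_{a_l})}{i\,l\cdot\Omega(r)}\,u_l(r)e^{il\cdot\theta},
\end{gather*}
omitting $\chi$ if $l_0=0$. The functions $v$, $\partial_\theta v$ and $t\partial_tv$ are $\OO(R^{-1}\mu^{-1/2})$, and $\partial_rv=\OO(R^{-2}\mu^{-1})$. By \eqref{rough},
\begin{gather*}
dv/dt=(1-\chi)u_le^{il\cdot\theta}+\OO(R^{-2})+o(1).
\end{gather*}
Integration by parts gives $\int\nu\,(dv/dt)\,dt=\OO(\nu(T)/\eps)=o(1)$. Hence $|\int u_le^{il\cdot\theta}d\tau|\le C_l(R^{-2}+m)+o(1)$. Choosing first $R$ and then $T$ large yields \eqref{avest}.
\end{proof}

Fix a compact interval $\Delta$ whose interior contains $[r_1,r_3]$ and on which $\Lambda>0$. A \emph{$\gamma$-system} is a choice of one disc $U_W\subset W$ in each of finitely many wells of resonances in $\Delta$, such that
\begin{gather*}
\sum_W|W\setminus U_W|<\gamma .
\end{gather*}
The sum runs over all wells of resonances in $\Delta$, with $U_W=\varnothing$ for those not chosen. Such systems exist for every $\gamma>0$. Put $\mathcal U(t)=\bigcup U_W^t$.

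\begin{Lem}\label{L7}
For any $\tau_1,\delta>0$ there is $\gamma\in(0,\delta)$ with the following property. For every $\gamma$-system and all large $T$ there is a set $\mathcal E_T$ of initial data, with $|\mathcal E_T|\le\delta\eps$, such that the left-hand side of \eqref{avest} is at most $2\delta$ whenever the data lie outside $\mathcal E_T$ and the solution stays in $(\Delta\times\T)\setminus\mathcal U$ on $(\tau',\tau'')\subset[0,\tau_1]$.
\end{Lem}

\begin{proof}
Take $R$ and $C_1$ from Lemma~\ref{L6}. Given $\gamma$, choose $N$ with $R\sum_{|k_a|>N}|k_a|^{-M}<\gamma$. The cores with $|k_a|>N$ have total area at most $12\pi\gamma\eps$. Finitely many resonances remain. For those outside $\Delta$, the cores miss $\Delta\times\T$ when $T$ is large. For those in $\Delta$, apply Lemma~\ref{L5} to the strips $|\rho|\le3R+1$, with uncovered areas of sum at most $\gamma$.

The part of the cores in $(\Delta\times\T)\setminus\mathcal U$ is thus covered by finitely many sets $Q$ and a set $\mathcal B(t)$ of area at most $C\gamma\eps$, where $C$ is absolute. For large $T$, each solution spends a slow time less than $\delta/(2C_1)$ in the sets $Q$. Let $\mathcal E_T$ consist of the data whose solutions spend at least $\delta/(2C_1)$ in $\mathcal B$ before $\tau_1$. By \eqref{cheb},
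\begin{gather*}
|\mathcal E_T|\le2CC_1\tau_1e^{C_0\tau_1}\delta^{-1}\gamma\eps ,
\end{gather*}
and this is at most $\delta\eps$ for small $\gamma$.
\end{proof}

\subsection{The measure of captured solutions}

\begin{proof}[Proof of Theorem~\ref{T2}]
The series converges because $\sum|W|<\infty$. Put $\tau_1=1+\int_{r_1}^{r_3}dr/\Lambda$. Take a small $\delta$ and a $\gamma$-system as in Lemma~\ref{L7}. The constants below do not depend on $\delta$ or on the discs, and $T$ is taken large after these have been fixed.

Let $\bar r_a(\tau)$ be the value at time $-\tau$ of the solution of \eqref{av} that equals $a$ at time $0$. On any interval covered by Lemma~\ref{L7}, Gronwall's inequality shows that $r$ is $\OO(\delta)$-close to the solution of \eqref{av} with the same value at either endpoint. Along \eqref{av} we have $\Lambda'\,d\tau=d\log\Lambda$. So, if the interval is $(0,\tau)$ and it ends on the boundary of a disc of $a$, then
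\begin{gather}\label{back}
r|_{\tau=0}=\bar r_a(\tau)+\OO(\delta),\qquad \mathcal J^{-1}=\frac{\Lambda(\bar r_a(\tau))}{\Lambda(a)}+\OO(\delta).
\end{gather}
For $a<r_3$ in $\Delta$, the substitution $r=\bar r_a(\tau)$ gives
\begin{gather}\label{int}
\int_{\{\tau\in[0,\tau_1]:\ \bar r_a(\tau)\in[r_1,r_2]\}}e^{-\vartheta\tau}\frac{\Lambda(\bar r_a(\tau))}{\Lambda(a)}\,d\tau=p(a),
\end{gather}
where $p(a)=0$ for $a\le r_1$. Moving the endpoints $r_1$, $r_2$ by $\OO(\delta)$ changes the integral by $\OO(\delta)$.

\emph{Upper bound.} Let $N_T'\supset N_T$ consist of the data in $B_T$ whose solutions have not reached $r_3$ by the slow time $\tau_1$. Take $z\in N_T'\setminus\mathcal E_T$. Its solution starts outside $\mathcal U$ and, by Lemma~\ref{L2}, stays in $\Delta\times\T$ up to $\tau_1$. It must meet $\mathcal U$, for otherwise it would follow \eqref{av} beyond $r_3$.

Consider the first contact, say with $\partial U_W^t$. By (a), $\Theta(U_W)\ge0$. The resonance $a$ of $W$ satisfies $a<r_3$, because $r_3$ is not a resonance and there are finitely many discs. Moreover, \eqref{back} holds. The measure of the image of a set under $z(\xi,\tau)$ is at most the integral of \eqref{flux} over that set. Hence \eqref{back} and \eqref{int} give
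\begin{gather*}
\eps^{-1}|N_T'|\le\delta+\sum_{a(W)<r_3}\max\{\Theta(U_W),0\}\big(p(a(W))+C\delta\big)+o(1).
\end{gather*}
Since $\sum|\Theta(W)-\Theta(U_W)|\le C\gamma\le C\delta$, letting $T\to\infty$ and then $\delta\to0$ proves \eqref{up}, with $N_T'$ in place of $N_T$.

\emph{Lower bound.} Assume \eqref{D}. Fix a well $W_0\in\mathfrak W$ of a resonance $a$, with $\mathcal P(W_0)>0$. For small $\delta$, the disc $U=U_{W_0}$ has $\Theta(U)\ge\Theta(W_0)/2$. Let $\mathcal E_T'$ be the union of the following sets of initial data:
\begin{itemize}
\item the set $\mathcal E_T$;
\item the set $\bigcup_{W\in\mathfrak W}W(T)\setminus\mathcal U(T)$;
\item the data whose solutions meet, for some $\tau\le\tau_1$, a curve $\partial U_W^t$ with $W\in\mathfrak W$ and $\Theta(U_W)\le0$.
\end{itemize}
The second set has measure at most $(\gamma+o(1))\eps$. For the discs in the third item, \eqref{D} implies $|\Theta(U_W)|\le C|W\setminus U_W|$. So \eqref{flux} gives $|\mathcal E_T'|\le C\delta\eps$.

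Consider the pairs $(\xi,\tau)$ on $\partial U^t$ with $\tau>0$ and $\bar r_a(\tau)\in[r_1+C_2\delta,r_2-C_2\delta]$, where $C_2$ is a large constant. By (a), the map $z(\xi,\tau)$ is injective. By \eqref{flux}, the pairs with $z\in\mathcal E_T'$ have measure at most $C\delta/\Theta(U)$. Discard them.

Follow any remaining solution backwards from $\tau$, for as long as it stays in $(\Delta\times\T)\setminus\mathcal U$. By Lemma~\ref{L7}, it satisfies $r_1+\delta\le r\le a+C\delta<r_3$ during this time. So it does not leave $\Delta$, and the only discs it could meet belong to wells in $\mathfrak W$. Meeting one would mean that the solution leaves that disc in forward time. If $\Theta(U_W)>0$, this contradicts (a). If $\Theta(U_W)\le0$, it contradicts $z\notin\mathcal E_T'$.

The solution therefore avoids $\mathcal U$ on $[0,\tau)$. Thus \eqref{back} holds and $z\in B_T$. By (a), the solution stays in $U^t$ for ever after, so $z\in B_T(W_0)$. Integrating \eqref{flux} and using \eqref{int}, we obtain
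\begin{gather}\label{low}
|\{z\in B_T:\text{ the solution enters }U^t\text{ before }\tau_1\}|\ge\eps\big(\mathcal P(W_0)-C\delta\big).
\end{gather}
Hence $\liminf\eps^{-1}|B_T(W)|\ge\mathcal P(W)$ for every $W\in\mathfrak W$.

The sets $B_T(W)$ are disjoint. By Lemma~\ref{L2}, applied between $a(W)$ and $r_3$, each of them lies in $N_T$ for large $T$. The lower bounds for finitely many wells at a time, together with \eqref{up}, now give \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume $\mathcal P(W)>0$. By \eqref{eq} and \eqref{low}, it suffices to treat the solutions that enter $U^t$ before $\tau_1$, for a fixed disc $U\subset W$.

The function $E_a$ has finitely many critical points in $U$. Its local minima are strict and are the centres. Surround them by small discs $O_i$ whose closures contain no other equilibria. Every periodic trajectory in $U\setminus\bigcup O_i$ encloses some $O_i$. Since $D_a<0$, we have $\Theta(U(\zeta))\ge c_0:=\min\Theta(O_i)>0$ on all these trajectories.

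The critical levels have area zero. So, for any $\gamma'>0$, finitely many disjoint compact annuli of periodic trajectories fill $U\setminus\bigcup O_i$ up to area $\gamma'$. By (c), a solution spends a slow time of at most $4|U|/c_0$ in them. Put $\tau_2=\tau_1+1+4|U|/c_0$, which does not depend on $\gamma'$. A solution that enters $U^t$ before $\tau_1$ and avoids all $O_i^t$ up to $\tau_2$ spends a slow time of at least $1$ in a set of area at most $(\gamma'+o(1))\eps$. By \eqref{cheb}, such solutions have measure $o(\eps)$, because $\gamma'$ is arbitrary.

A solution that enters $O_i^t$ stays there, by (a). By (c), it spends a finite slow time in any compact annulus of periodic trajectories around the centre. As $\tau\to\infty$, it visits $O^t$ at arbitrarily late times, for every smaller disc $O$ around the centre. By (a), it eventually stays in $O^t$. So $\zeta$ converges to the centre. Lemmas~\ref{L1} and~\ref{L3} transfer this to the original variables.
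\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \eqref{db}, $1/\Lambda(a)\le C|k_a|^{d+2}$, so $\sum\mathcal P(W)<\infty$. By Lemma~\ref{L2} and Theorem~\ref{T1}, $r_\infty$ exists for all data in $B_T$. Theorem~\ref{T2} gives the measure of each set $B_T(W)\subset\{r_\infty=a(W)\}$; the wells beyond a fixed $r_3>r_2$ change $B_T$ only by a set of measure $o(\eps)$. It remains to prove that
\begin{gather}\label{tot}
\limsup\eps^{-1}|\{z\in B_T:r_\infty\ne b\}|\le\sum\mathcal P(W).
\end{gather}

Take a small $x_0>0$ and a non-resonant $r_3\in(b-x_0/2,b-x_0/3)$. The corresponding $\tau_1$ is $\OO(|\log x_0|)$. The set $N_T'$ has already been estimated. All other solutions satisfy $|r-b|\le x_0$ at $\tau=\tau_1$, by Lemma~\ref{L2} on both sides of $b$. We show that they converge to $b$, apart from a set of measure at most $Cx_0\eps$. This proves \eqref{tot}.

Consider a slow interval $[\tau',\tau'+1]$ and a number $x$ with $\lambda|_{\tau'}\le x\le x_0$. On this interval use the function $I$ from Lemma~\ref{L6}, with $R$ fixed. By \eqref{db}, any of its zones that meets $\{|r-b|\le2x\}$ has $|k_a|\ge cx^{-1/(d+2)}$. For these zones $\epsilon_a=\OO(x^2)$, and their cores have total area at most $C\eps x^{M'}$, where $M'=(M-d-1)/(d+2)$. If $x=\lambda|_{\tau'}$, there are no such zones, since $\lambda=o(L^{-d-2})$. Let $m$ be the slow time spent in these cores.

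Solve, at $r=b$,
\begin{gather*}
\Omega(b)\cdot\partial_\theta u_0=f_0,\qquad \Omega(b)\cdot\partial_\theta u_1=\partial_rf_0-\Lambda'(b)-\omega'(b)\partial_\varphi u_0 .
\end{gather*}
Put $y=I-b-\nu(u_0+(r-b)u_1)$. While $|r-b|\le2x$, we have $y=r-b+\OO(x^2)$. By \eqref{I} and \eqref{rough}, $dy/d\tau=\Lambda'(b)y+\OO(x^2)$ outside the cores, and $dy/d\tau=\OO(1)$ inside them. Let $c_1=|\Lambda'(b)|/2$. For small $x_0$ it follows that, if $|r-b|\le x$ at $\tau'$ and $m\le x^2$, then $|r-b|<2x$ on the whole interval and $|r-b|\le e^{-c_1}x$ at its end.

Apply this with $\tau'=\tau_1+j$ and $x=x_j=\max\{x_0e^{-c_1j},\lambda|_{\tau'}\}$, for $j=0,1,\dots$. If $M$ is large, then $e^{-c_1}x_j\le x_{j+1}$. So $r\to b$ unless $m>x_j^2$ at some step. This can happen only when $x_j=x_0e^{-c_1j}$. By \eqref{cheb}, it happens on a set of measure at most
\begin{gather*}
Ce^{C_0(\tau_1+j)}\eps\,x_j^{M'-2}.
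\end{gather*}
We have $\tau_1+j=\OO(|\log x_j|)$, with a constant independent of $M$ and $x_0$. For large $M$ the last bound is therefore at most $C\eps x_0e^{-c_1j}$. Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Put $q=1$, $\eps=\sqrt\mu$ and $\tau=\nu t$, and let $o(1)$ refer to $\mu\to0$, uniformly in $t\ge0$. In the proofs of Lemmas~\ref{L1}--\ref{L7} and Theorem~\ref{T2}, all terms containing $\partial_t$, $S'-s$, $H-H_0$, $f-f_0$ or $g-g_0$ now vanish. So does the scaling term that produced $\vartheta$. The remaining estimates use three facts only: $\nu$ is a fixed power of $\mu$, so that Lemma~\ref{L1} takes finitely many steps; $\nu\le\mu$; and either $\nu=\mu$ or $\nu/\mu\to0$. All three hold, so those proofs apply unchanged.
\end{proof}

\section{Examples}\label{s7}

\subsection{Example 1}
Consider \eqref{osc} in a region of oscillations around a minimum of $V$, where $\omega'\ne0$. Let $r$ be the action. The divergence of the perturbation is $-t^{-\beta}\Gamma(S)$, and harmonics with $l_0=0$ are never resonant. Hence
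\begin{gather*}
\Lambda(r)=-\Gamma_0r,\qquad \Theta(W)=(\Gamma_0-\vartheta)|W| .
\end{gather*}
All the numbers $\Theta(W)$ have the same sign, so either \eqref{D} holds or the right-hand side of \eqref{up} vanishes. Let the initial data be uniformly distributed in $[r',r'']\times\T$, outside the wells, and let $0<a<r'$. By Theorem~\ref{T2}, the probability of capture by a well $W$ of $a$ is
\begin{gather*}
T^{-\frac\alpha2}\,\frac{|W|}{2\pi a}\max\Big\{1-\frac\vartheta{\Gamma_0},0\Big\}\frac1{r''-r'}\int_{r'}^{r''}\Big(\frac ar\Big)^{\vartheta/\Gamma_0}dr+o(T^{-\frac\alpha2}).
\end{gather*}
For $\beta<1$ the leading term is $T^{-\alpha/2}|W|/(2\pi a)$. If also $\alpha<\beta$, it does not depend on the friction at all. For $\beta=1$ it is positive exactly when $\Gamma_0>\alpha/2$. The damped Duffing oscillator of~\cite{S23} is a case with $\alpha=\beta=1/2$. By Theorem~\ref{T3}, its solutions starting above a capturing resonance become phase-locked with probability of exact order $T^{-1/4}$.

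\subsection{Example 2}
Consider the spin-orbit equation with weak tidal friction,
\begin{gather*}
\ddot x+\mu\sum_{j\in\Z}A_j\sin(2x-jt)=-\mu^n(\dot x-v),\qquad n>1,
\end{gather*}
with constant $\mu$ and rapidly decreasing $A_j$. Here $r=\dot x$, $\varphi=x$, $\omega(r)=r$, $\Lambda=v-r$ and $D_a=-1$. At $a=j/2$ we have $P_a=-A_j\sin2\psi$. If $A_j\neq0$, there are two wells, each of area $4\sqrt{2|A_j|}$. Suppose that $j/2$ lies strictly between $v$ and the interval of initial velocities. By Theorem~\ref{T5}, the probability of permanent capture by this resonance is
\begin{gather*}
\frac{4\sqrt{2\mu|A_j|}}{\pi\,|j/2-v|}\,(1+o(1)),\qquad\mu\to0 .
\end{gather*}
This is the leading term of the Goldreich--Peale formula~\cite{GP}, obtained with all harmonics retained and all earlier resonances crossed.

\section{Conclusion}

For a non-isochronous oscillator with a power-law decaying Diophantine forcing, the amplitude always converges. Under the dissipativity condition \eqref{D}, each resonance on the way captures the fraction of solutions determined by \eqref{PW}. These contributions add up even when the capturing resonances are dense, and all other failures to cross an interval of non-zero drift have measure of smaller order.

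Two questions are not settled here. If wells with both signs of $\Theta$ lie on the way, we have proved only the upper bound \eqref{up}. Equality would require showing that release from one well and capture by another are rarely combined. Also, the barriers of Section~\ref{s3} and the separation of zones in Section~\ref{s4} rely on there being a single amplitude. For coupled oscillators, as in~\cite{S26}, captured solutions can move along the resonance, and a different analysis is needed.

\end{document}
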